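\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Presenting the ring of differential operators on the basic affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential operators on the basic affine space $G/U$ of a simply connected complex semisimple group form a Noetherian ring which carries a hidden action of the Weyl group. In this paper, we give an explicit finite presentation of this ring for every $G$. Apart from the vector fields coming from $G$ and a maximal torus, the generators are canonical lifts of generalized minors, indexed by the chamber weights. The relations consist of equivariance, one Casimir relation, and four families of Pl\"ucker, Heisenberg, trace and Serre type. The Weyl group action can be read off from the presentation.
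\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected, simply connected complex semisimple group with a maximal unipotent subgroup $U$. The \emph{basic affine space} of $G$ is the smooth quasi-affine variety $X=G/U$. Its ring of regular functions $\cO(X)$ contains each simple $G$-module exactly once and is defined by the Pl\"ucker relations. Its ring of global differential operators $\cD=\cD(X)$ is a much more delicate object. For $G=SL_2$ it is the second Weyl algebra. For $G=SL_3$ it is the quotient of $U(\mathfrak{so}_8)$ by the Joseph ideal (see \cite{BF,LS}), and it is no longer generated by functions and vector fields.

The study of $\cD$ goes back to Gelfand and Kirillov \cite{GKi}, and its structure as a $G$-module was determined by Bernstein--Gelfand--Gelfand \cite{BGG} and Shapovalov \cite{Sh}. The Weyl group acts on $\cD$, though not on $X$, by the partial Fourier transforms of Gelfand and Graev. Using this action, Bezrukavnikov, Braverman and Positselskii \cite{BBP} proved that $\cD$ is Noetherian, and Levasseur and Stafford \cite{LS} obtained a finite set of generators from the Weyl group translates of $\cO(X)$. More recently, $\cD$ has been described through the affine Grassmannian by Ginzburg--Riche \cite{GR}, through Whittaker reduction by Ginzburg--Kazhdan \cite{GKa} and, for $SL_n$, as a quantized Coulomb branch by Gannon--Williams \cite{GW}.

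These descriptions do not supply defining relations. Bavula \cite{Ba} has given a presentation for the differential operators on any smooth affine variety, but it does not apply to $X$, which is not affine. To our knowledge, no presentation of $\cD$ has been available for general $G$.

In this paper, we solve the presentation problem for $\cD$ in all types (Theorem \ref{main}). Every generalized minor $f$ on $G$ determines a differential operator $\hat f$ on $X$ of least possible order, and these operators are grouped according to the chamber weights of \cite{BZ}. Operators belonging to one Weyl chamber obey the Pl\"ucker relations. Operators on the two sides of a wall obey a Heisenberg relation, and those of opposite weights obey a trace relation. For all other pairs, a relation of Serre type is enough. That operators of this kind generate $\cD$ is essentially contained in \cite{LS}; the new point is that the relations are complete. The main step is to show that the Serre and trace relations leave no room for torsion over the Cartan part. The theorem can then be checked on the big cell.

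The paper is arranged as follows. In \S2, we recall the ring $\cD$ and bound the order of an operator from below in terms of its weight. The operators $\hat f$ are constructed in \S3 and their commutation formulas are derived in \S4. In \S5, we define an algebra $\cA$ by generators and relations and study torsion in its bimodules. The isomorphism $\cA\cong\cD$ is established in \S6. In the last section, we recover the Weyl group action and write out the case of $SL_n$.

{\it Throughout, the ground field is $\C$. For a weight $\mu$ and a root $\beta$, we abbreviate $\langle\mu,\beta^\vee\rangle$ to $\mu_\beta$. For an integer $a$, we put $a^-=\max(0,-a)$.}

\section{The basic affine space and the ring $\cD$}

Fix a maximal torus $T$ normalizing $U$, with triangular decomposition $\g=\n^-\oplus\ft\oplus\n$, and put $\fb=\ft\oplus\n$ and $\fb^-=\ft\oplus\n^-$. Let $\Phi\supset\Phi^+$ be the roots and positive roots, $P\supset P^+$ the weights and dominant weights, and $W$ the Weyl group. The symbols $\alpha_i,\omega_i,s_i,\rho$ have their usual meaning. Choose root vectors with $[e_\beta,e_{-\beta}]=\beta^\vee$. Let $\{x_a\},\{x^a\}$ be dual bases of $\g$ for the Killing form $(\cdot,\cdot)$, and let $\Omega=\sum_a x_ax^a$.

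Put $S=S(\ft)=\C[\ft^*]$. We will use the elements of $S$ given by
$$
c(\lambda)=(\lambda,\lambda+2\rho),\qquad t_\mu(\lambda)=(\lambda,\mu),\qquad h_\beta(\lambda)=(\lambda+\rho)_\beta\quad(\beta\in\Phi).
$$
For $p\in S$ and $\mu\in P$, let $p^\mu(\lambda)=p(\lambda+\mu)$.

The sets $wP^+$ $(w\in W)$ are called \emph{chambers}, and
$$\Gamma=\{w\omega_i\mid w\in W,\ 1\le i\le\operatorname{rank}G\}$$
is the set of \emph{chamber weights}. Two weights $\mu,\nu$ are \emph{compatible} if they lie in a common chamber. In that case $\mu_\beta\nu_\beta\ge0$ for all $\beta\in\Phi$.

For a finite dimensional $G$-module $V$, let $\phi_{\xi,v}(g)=\langle\xi,gv\rangle$, where $\xi\in V^*$ and $v\in V$. The left and right regular actions of $\g$ on $\cO(G)$ are given by
$$L(y)\phi_{\xi,v}=\phi_{y\xi,v},\qquad R(y)\phi_{\xi,v}=\phi_{\xi,yv}.$$
For $\mu\in P$, let $V(\mu)$ be the simple module with extremal weight $\mu$, let $v_\mu$ span its $\mu$-weight space, and set
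$$
\cE_\mu=\{\phi_{\xi,v_\mu}\mid\xi\in V(\mu)^*\}\subset\cO(G).
$$
This is a simple module for $L$, and
\begin{equation}\label{extremal}
R(e_\beta)\cE_\mu=0\quad\text{if }\mu_\beta\ge0 .
\end{equation}
We have $\cO(X)=\bigoplus_{\mu\in P^+}\cE_\mu$. Translating Kostant's theorem on this ring by a representative of $w$ gives the following; see \cite[\S3.5]{BK}.

\begin{prop}\label{Kostant}
For $w\in W$, the space $\cO_w=\bigoplus_{\mu\in wP^+}\cE_\mu$ is a subalgebra of $\cO(G)$ in which $\cE_\mu\cE_\nu=\cE_{\mu+\nu}$. As a commutative algebra, it is generated by the spaces $\cE_{w\omega_i}$, and its ideal of relations is generated by quadratic elements.
\end{prop}

Let $M=U(\g)/U(\g)\n$. It is a $(U(\g),S)$-bimodule, free over $S$, and its specialization at $\lambda\in\ft^*$ is the Verma module $M(\lambda)$. Since $G\to X$ is a principal $U$-bundle, we have (cf.\ \cite[\S3.1]{GR})
\begin{equation}\label{D}
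\cD=(\cO(G)\otimes M)^{\n}.
\end{equation}
Here $\n$ acts on $\cO(G)$ through $R$, and $\phi\otimes u$ stands for the operator $\phi R(u)$. The order filtration of $\cD$ is induced by the PBW filtration of $M$. Identifying $M$ with $U(\fb^-)$ makes $\cD$ a subalgebra of $\cO(G)\otimes U(\fb^-)\subset\cD(G)$.

The ring $\cD$ contains $L(\g)$ and $S=1\otimes S$. It is graded as $\cD=\bigoplus_{\mu\in P}\cD_\mu$, where $pD=Dp^\mu$ for $p\in S$ and $D\in\cD_\mu$. Since $L(\Omega)=R(\Omega)$ on $\cO(G)$, we have
\begin{equation}\label{Cas}
L(\Omega)=c\quad\text{in }\cD .
\end{equation}

An operator $D$ of order at most $k$ has an $\n$-invariant principal symbol $\Sigma_k(D)\in\cO(G)\otimes S^k(\g/\n)$. Setting the variables from $\n^-$ equal to zero, we obtain the \emph{restricted symbol} $\sigma_k(D)\in\cO(G)\otimes S^k(\ft)$. It is multiplicative. For $\mu\in P$, define
$$
p_\mu=\prod_{\beta\in\Phi^+}(\beta^\vee)^{\mu_\beta^-}\in S,\qquad N(\mu)=\deg p_\mu .
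$$

\begin{lem}\label{symbol}
Suppose $D\in\cD_\mu$ has order at most $k$, and let $F=\sigma_k(D)$.
\begin{enumerate}
\item $F=0$ if and only if $D$ has order less than $k$.
\item Modulo the square of the ideal generated by $\n^-$,
$$\Sigma_k(D)\equiv F-\sum_{\beta\in\Phi^+}\frac{R(e_\beta)F}{\beta^\vee}\,e_{-\beta}.$$
\item $F$ is divisible by $p_\mu$. In particular, a nonzero element of $\cD_\mu$ has order at least $N(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Under the identification $(\g/\n)^*=\fb$, the symbol $\Sigma_k(D)$ is a $U$-invariant function on $G\times\fb$ whose restriction to $G\times\ft$ is $F$. As $\Ad(U)\ft$ is dense in $\fb$, part (1) follows.

Fix $\beta\in\Phi^+$. The subspace $\ft\oplus\C e_\beta$ of $\fb$ is stable under $\ad e_\beta$, which acts on its coordinate ring $S[e_{-\beta}]$ as $\beta^\vee\,\partial/\partial e_{-\beta}$. Write the restriction of $\Sigma_k(D)$ to this subspace as $\sum_m F_m e_{-\beta}^m$. Invariance gives $R(e_\beta)F_m+(m+1)\beta^\vee F_{m+1}=0$, and hence
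$$
R(e_\beta)^mF=(-1)^m\,m!\,(\beta^\vee)^mF_m .
$$
The case $m=1$ is part (2). For $m=\mu_\beta^-$, the operator $R(e_\beta)^m$ is injective on the $\mu$-weight space of $\cO(G)$ for $R$. Thus $(\beta^\vee)^m$ divides $F$, proving (3).
\end{proof}

\section{Chamber operators}

We now show that the bound in Lemma \ref{symbol}(3) is attained. The operators come from singular vectors in $V\otimes M$, that is, from the intertwining operators familiar from \cite{EV,GR}. They play the role of the Fourier transforms of functions in \cite{BBP,LS}, but we construct them directly in order to fix their normalization.

\begin{prop}\label{hat}
For $\mu\in P$ and $f\in\cE_\mu$, there is a unique $\hat f\in\cD_\mu$ of order at most $N(\mu)$ with $\sigma_{N(\mu)}(\hat f)=f\otimes p_\mu$. The map $f\mapsto\hat f$ is linear and $G$-equivariant, and $\hat f=f$ if $\mu\in P^+$.
\end{prop}

\begin{proof}
Uniqueness follows from Lemma \ref{symbol}(1),(3), and it implies the last sentence. To prove existence, put $V=V(\mu)$, $v=v_\mu$ and $Q=V\otimes M$. If $\sum v_k\otimes u_k\in Q$ is $\n$-invariant, then $\sum\phi_{\xi,v_k}\otimes u_k\in\cD$ for all $\xi$, by \eqref{D}. So it suffices to find an $\n$-invariant vector in $Q$ of weight $\mu$ and filtration degree $N(\mu)$ whose restricted symbol is $v\otimes p_\mu$.

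Let $\Lambda$ be the set of weights $\nu>\mu$ of $V$, and let $Q'$ be the sub-bimodule of $Q$ generated by the spaces $V_\nu\otimes1$, $\nu\in\Lambda$. For $z$ in the centre of $U(\g)$, let $z_\nu\in S$ be the polynomial whose value at $\lambda$ is the scalar by which $z$ acts on $M(\lambda+\nu)$. Write $z-z_\nu$ for the bimodule endomorphism $x\mapsto zx-xz_\nu$ of $Q$. It sends $V_\nu\otimes1$ into the sub-bimodule generated by the $V_{\nu'}\otimes1$ with $\nu'>\nu$.

For each $\nu\in\Lambda$, choose a central element $z^{(\nu)}$ with $d_\nu:=z^{(\nu)}_\mu-z^{(\nu)}_\nu\ne0$; for instance, $\Omega$ will do. Let $K$ be the fraction field of $S$. The endomorphism
$$
\Pi=\prod_{\nu\in\Lambda}\frac{z^{(\nu)}-z^{(\nu)}_\nu}{d_\nu}
$$
of $Q\otimes_SK$ kills $Q'$ and fixes $v\otimes1$ modulo $Q'\otimes_SK$. Since $\n(v\otimes1)\subset Q'$, the vector $s=\Pi(v\otimes1)$ is $\n$-invariant. It does not depend on the choices, because a second operator $\Pi'$ of this form commutes with $\Pi$ and $\Pi(v\otimes 1)=\Pi\Pi'(v\otimes1)=\Pi'(v\otimes1)$.

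Next we bound the denominator of $s$. Let $\varpi\in S$ be irreducible. Suppose that, for some $\nu\in\Lambda$, every choice of $z^{(\nu)}$ makes $d_\nu$ divisible by $\varpi$. By Harish-Chandra's theorem, some $w\in W$ then satisfies $w(\lambda+\rho+\mu)=\lambda+\rho+\nu$ on the whole hypersurface $\varpi=0$. This forces $w$ to be the reflection in a positive root $\beta$. Moreover, $\nu=\mu+k\beta$ for some $k\ge1$, and $\varpi$ is proportional to $h_\beta+\mu_\beta+k$. As $\mu$ is extremal, $k\le\mu_\beta^-$. The polynomial $\varpi$ determines $(\beta,k)$, so at most one $\nu$ behaves in this way. For that $\nu$, the choice $z^{(\nu)}=\Omega$ gives
$$d_\nu=-k(\beta,\beta)(h_\beta+\mu_\beta+k).$$
Therefore $s$ has at most a simple pole along $\varpi=0$. We conclude that $sq\in Q$, where
$$
q=\prod_{\beta\in\Phi^+}\prod_{k=1}^{\mu_\beta^-}(h_\beta+\mu_\beta+k).
$$

Finally, take $z^{(\nu)}=\Omega$ for all $\nu$. Up to an additive constant, $\Omega-\Omega_\nu$ acts on $Q$ as $2\sum_a x_a\otimes x^a$ minus right multiplication by $2t_\nu$. So it raises the filtration degree by at most one. It multiplies a restricted symbol lying in $v\otimes S$ by $2(t_\mu-t_\nu)$, which is the leading term of $d_\nu$. Hence $s\prod_\nu d_\nu$ has degree $|\Lambda|$, and its restricted symbol is the leading term of $v\otimes\prod_\nu d_\nu$. Since $\operatorname{gr}Q$ is free over $S$ and $q$ has leading term $p_\mu$, the vector $sq$ is as required.
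\end{proof}

We call the $\hat f$ with $f\in\cE_\gamma$, $\gamma\in\Gamma$, the \emph{chamber operators}. We write $\hat\cE_\mu=\{\hat f\mid f\in\cE_\mu\}$.

\section{Commutation formulas for chamber operators}

There are three formulas to establish. The first holds for an arbitrary pair of weights, the second concerns the two sides of a wall, and the third concerns opposite weights. For $\mu,\nu\in P$, set
$$
d(\mu,\nu)=\sum_{\beta\in\Phi,\ \mu_\beta>0}\nu_\beta^- .
$$

\begin{lem}\label{Serre}
Let $f\in\cE_\mu$.
\begin{enumerate}
\item If $\mu,\nu$ are compatible and $g\in\cE_\nu$, then $\hat f\hat g=\widehat{fg}$.
\item If $D\in\cD_\nu$ has order at most $N(\nu)+r$, then $(\ad\hat f)^kD=0$ for all $k>d(\mu,\nu)+r$. In particular, $\ad\hat f$ is locally nilpotent on $\cD$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $p_\mu p_\nu=p_{\mu+\nu}$ and the uniqueness in Proposition \ref{hat}. In (2), the operator $(\ad\hat f)^kD$ lies in $\cD_{k\mu+\nu}$ and has order at most $kN(\mu)+N(\nu)+r-k$. We have
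$$
kN(\mu)+N(\nu)-N(k\mu+\nu)=\sum_{\beta\in\Phi^+,\ \mu_\beta\nu_\beta<0}\min(k|\mu_\beta|,|\nu_\beta|)\le d(\mu,\nu).
$$
So the order is less than $N(k\mu+\nu)$, and Lemma \ref{symbol}(3) applies.
\end{proof}

We say that $(\gamma,\gamma')$ is a \emph{wall pair} with root $\beta$ if
$$\gamma=w\omega_i,\qquad\gamma'=ws_i\omega_i,\qquad\beta=w\alpha_i\in\Phi^+$$
for some $w$ and $i$. Then $\gamma'=\gamma-\beta$, and $\gamma+\gamma'=w(2\omega_i-\alpha_i)$ lies in $wP^+$. For $f\in\cE_\gamma$ and $g\in\cE_{\gamma'}$, define
$$
f\diamond g=\big(R(e_{-\beta})f\big)\big(R(e_\beta)g\big)-fg .
$$
This is a matrix coefficient of the vector $e_{-\beta}v_\gamma\otimes v_\gamma-v_\gamma\otimes e_{-\beta}v_\gamma$, which is a highest weight vector with respect to $w\Phi^+$. Hence $f\diamond g\in\cE_{\gamma+\gamma'}$.

\begin{lem}\label{wall}
With the notation above, $[\hat f,\hat g]=\widehat{f\diamond g}$.
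\end{lem}

\begin{proof}
The chambers $wP^+$ and $ws_iP^+$ are separated only by the wall of $\beta$. So $\gamma_\alpha\gamma'_\alpha\ge0$ for all positive roots $\alpha\ne\beta$, while $\gamma_\beta=1$ and $\gamma'_\beta=-1$. Thus $p_\gamma p_{\gamma'}=\beta^\vee p_{\gamma+\gamma'}$, and the commutator has order at most $N(\gamma+\gamma')$. It remains to find its restricted symbol.

The Poisson bracket on $\cO(G)\otimes S(\fb^-)$ is
$$
\{F,F'\}=\sum_y\Big(\frac{\partial F}{\partial y}R(y)F'-\frac{\partial F'}{\partial y}R(y)F\Big)+\sum_{y,y'}\frac{\partial F}{\partial y}\frac{\partial F'}{\partial y'}[y,y'],
$$
where $y,y'$ run over a basis of $\fb^-$. The second sum vanishes upon restriction, as $[\fb^-,\fb^-]=\n^-$. Let us write $e_\alpha f$ for $R(e_\alpha)f$. By Lemma \ref{symbol}(2), the restricted symbol of $[\hat f,\hat g]$ equals
$$
p_\gamma p_{\gamma'}\sum_{\alpha\in\Phi^+}\frac{\big(\gamma_\alpha^-\gamma'_\alpha-\gamma_\alpha(\gamma'_\alpha)^-\big)fg-(e_\alpha f)(e_{-\alpha}g)+(e_{-\alpha}f)(e_\alpha g)}{\alpha^\vee}.
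$$
For $\alpha\ne\beta$, the coefficient of $fg$ is zero, and by \eqref{extremal} one of $e_{\pm\alpha}$ kills both $f$ and $g$. For $\alpha=\beta$, the numerator is $f\diamond g$. Hence the symbol is $(f\diamond g)\otimes p_{\gamma+\gamma'}$.
\end{proof}

For $\gamma\in\Gamma$, the modules $\cE_{-\gamma}$ and $\cE_\gamma$ are dual to each other. There is a unique $G$-invariant tensor $\sum_b f^b\otimes f_b\in\cE_{-\gamma}\otimes\cE_\gamma$ with $\sum_b f^bf_b=1$ in $\cO(G)$. Define
$$
\tau_\gamma=(-1)^{N(\gamma)}\prod_{\beta\in\Phi,\ \gamma_\beta>0}\ \prod_{k=1}^{\gamma_\beta}(h_\beta+k)\in S .
$$
Up to a scalar, a formula of the following kind appears in \cite{BBP}. We need the scalar, so we include a proof.

\begin{lem}\label{trace}
We have $\sum_b\hat f^b\hat f_b=\tau_\gamma$.
\end{lem}

\begin{proof}
The left hand side is a $G$-invariant element of $\cD_0$, so by \eqref{D} it is a polynomial $\tau\in S$. Its leading term is $p_{-\gamma}p_\gamma$, which is also the leading term of $\tau_\gamma$. The linear factors of $\tau_\gamma$ are pairwise non-proportional. It therefore suffices to show that $\tau$ vanishes on each hyperplane $h_\beta=-k$ with $1\le k\le\gamma_\beta$.

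Let $V=V(\gamma)$. The $\n$-invariant vectors defining $\hat\cE_\gamma$ and $\hat\cE_{-\gamma}$ specialize to homomorphisms
$$
\psi:M(\lambda+\gamma)\to V\otimes M(\lambda),\qquad\psi':M(\lambda)\to V^*\otimes M(\lambda+\gamma).
$$
By the Leibniz rule, $\tau(\lambda)$ is the scalar by which $(\mathrm{ev}\otimes1)(1\otimes\psi)\psi'$ acts on $M(\lambda)$. So if $\tau(\lambda)\ne0$, then $M(\lambda)$ is a direct summand of $V^*\otimes M(\lambda+\gamma)$.

Take $\lambda$ with $h_\beta(\lambda)=-k$ and $h_\alpha(\lambda)\notin\mathbb Z$ for all $\alpha\ne\pm\beta$. Such $\lambda$ are Zariski dense in the hyperplane, and they satisfy $h_\beta(\lambda+\gamma)\ge0$. We use standard facts on the BGG category; see \cite[Chapters 3--5, 11]{Hu}.

If $\beta>0$, then $M(\lambda+\gamma)$ is projective, and hence so is $V^*\otimes M(\lambda+\gamma)$. However, $M(\lambda)$ is not projective, as $h_\beta(\lambda)$ is a negative integer.

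If $\beta<0$, then $M(\lambda+\gamma)$ is simple, and hence $V^*\otimes M(\lambda+\gamma)$ is tilting. However, $M(\lambda)$ is not simple, as $h_{-\beta}(\lambda)$ is a positive integer, and so it is not tilting.

In both cases $\tau(\lambda)=0$.
\end{proof}

\section{The algebra $\cA$ and its admissible bimodules}

For each $\gamma\in\Gamma$, fix an arbitrary nonzero element $m_\gamma\in\cE_\gamma$.

\begin{defn}\label{defA}
Let $\cA$ be the unital associative algebra generated by
$$
L_y\ \ (y\in\g),\qquad t\ \ (t\in\ft),\qquad\hat f\ \ (f\in\cE_\gamma,\ \gamma\in\Gamma),
$$
depending linearly on $y$, $t$ and $f$, subject to the following relations.
\begin{itemize}
\item[(D1)] $[L_y,L_{y'}]=L_{[y,y']}$, \ $[t,t']=[t,L_y]=0$, and
$$[L_y,\hat f]=\widehat{L(y)f},\qquad[t,\hat f]=\gamma(t)\hat f\qquad(f\in\cE_\gamma).$$
\item[(D2)] $\sum_aL_{x_a}L_{x^a}=c$.
\item[(D3)] If $\gamma,\gamma'\in\Gamma$ are compatible, then $[\hat f,\hat g]=0$ for $f\in\cE_\gamma$, $g\in\cE_{\gamma'}$. Moreover, $\sum_k\hat f_k\hat g_k=0$ whenever $f_k\in\cE_\gamma$, $g_k\in\cE_{\gamma'}$ and $\sum_kf_kg_k=0$.
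\item[(D4)] $[\hat f,\hat g]=\widehat{f\diamond g}$ for every wall pair $(\gamma,\gamma')$ and $f\in\cE_\gamma$, $g\in\cE_{\gamma'}$.
\item[(D5)] $\sum_b\hat f^b\hat f_b=\tau_\gamma$ for every $\gamma\in\Gamma$.
\item[(D6)] $(\ad\hat m_\gamma)^{1+d(\gamma,\gamma')}\,\hat g=0$ for all $\gamma,\gamma'\in\Gamma$ and $g\in\cE_{\gamma'}$.
\end{itemize}
\end{defn}

The right hand side of (D4) is understood as follows. By Proposition \ref{Kostant} and (D3), the map $f\mapsto\hat f$ extends to a homomorphism $\cO_w\to\cA$ for each $w$. These homomorphisms agree on overlaps, because a weight lying in two chambers is a sum of chamber weights common to both. Thus $\hat f\in\cA$ is defined for $f\in\cE_\mu$ and all $\mu\in P$, and it satisfies (D1). After choosing bases, there are finitely many generators and relations.

By \eqref{Cas} and the results of \S\S3--4, there is a homomorphism
$$
\pi:\cA\longrightarrow\cD,\qquad L_y\mapsto L(y),\quad t\mapsto t,\quad\hat f\mapsto\hat f .
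$$

An element $n$ of a left $\cA$-module is called \emph{torsion} if $pn=0$ for some nonzero $p\in S$. An $\cA$-bimodule is called \emph{admissible} if $\ad\hat f$ is locally nilpotent on it for all $\gamma\in\Gamma$ and $f\in\cE_\gamma$. The same then holds for $f\in\cE_\mu$ and all $\mu\in P$. Indeed, if $a,b$ commute and $\ad a,\ad b$ are locally nilpotent, then so are $\ad(a+b)$ and $\ad(ab)$.

\begin{lem}\label{adm}
The $\cA$-bimodules $\cA$ and $\cD/\pi(\cA)$ are admissible.
\end{lem}

\begin{proof}
For $\cD/\pi(\cA)$, use Lemma \ref{Serre}(2). By (D1), (D3) and (D6), a power of the derivation $\ad\hat m_\gamma$ kills each generator of $\cA$, so this derivation is locally nilpotent. The adjoint action of $\g$ on $\cA$ is locally finite, so it integrates to an action of $G$ by automorphisms. The $G$-translates of $\hat m_\gamma$ span the commutative subspace $\hat\cE_\gamma$, and the lemma follows.
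\end{proof}

\begin{lem}\label{shift}
For $\mu\in wP^+$, the left ideal $\cA\hat\cE_\mu$ contains a product $q_\mu$ of polynomials of the form $h_\beta+k$ with $\beta\in w\Phi^+$ and $k\in\mathbb Z_{>0}$. In particular, an element of a left $\cA$-module which is killed by $\hat\cE_\mu$ is torsion.
\end{lem}

\begin{proof}
For $\mu=0$, take the empty product. Suppose $q_\mu$ has been found, and let $\gamma=w\omega_i$. By (D5),
$$
\tau_\gamma\,q_\mu^\gamma=\sum_b\hat f^bq_\mu\hat f_b\in\cA\hat\cE_{\mu+\gamma}.
$$
If $\gamma_\beta>0$, then $\beta\in w\Phi^+$; and if $\beta\in w\Phi^+$, then $\gamma_\beta\ge0$. So $\pm\tau_\gamma q_\mu^\gamma$ has the required form.
\end{proof}

The next lemma goes in the opposite direction.

\begin{lem}\label{interp}
Let $\cN$ be an $\cA$-bimodule, and suppose $pn=0$, where $n\in\cN$ and $0\ne p\in S$. Let $\mu\in P$ be a weight at which the leading term of $p$ does not vanish. If $f\in\cE_\mu$ and $(\ad\hat f)^kn=0$, then $\hat f^{\,r}n=0$ for $r=k+\deg p$.
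\end{lem}

\begin{proof}
Put $n_j=\hat f^{\,j}\,n\,\hat f^{\,r-j}$ for $0\le j\le r$. By assumption, the $k$th differences of this sequence vanish, so $n_j$ is a polynomial in $j$ of degree less than $k$. By Lagrange interpolation, $n_r$ is a linear combination of the $n_j$ with $j\in J$, for any $k$-element subset $J$ of $\{0,\dots,r\}$. Since $p^{-j\mu}n_j=0$, the polynomial $\prod_{j\in J}p^{-j\mu}$ kills $n_r$.

Now let $\lambda\in\ft^*$. The polynomial $j\mapsto p(\lambda-j\mu)$ is nonzero of degree $\deg p$, so $J$ can be chosen to avoid its roots. Hence the annihilator of $n_r$ in $S$ has no zeros on $\ft^*$. By the Nullstellensatz, $n_r=0$.
\end{proof}

We can now prove the key property of $\cA$. The final step, in which a chamber is chosen to suit each point of $\ft^*$, follows an idea of \cite{BBP}.

\begin{prop}\label{tf}
An admissible $\cA$-bimodule has no nonzero torsion element.
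\end{prop}

\begin{proof}
Suppose $pn=0$ with $p\ne0$, and let $w\in W$. The chamber $wP^+$ is Zariski dense in $\ft^*$, so it contains a weight $\mu$ at which the leading term of $p$ does not vanish. By Lemma \ref{interp}, each element of a basis of $\hat\cE_\mu$ has a power which kills $n$. These elements commute, so $\hat\cE_{r\mu}n=\hat\cE_\mu^{\,r}n=0$ for large $r$. By Lemma \ref{shift}, $n$ is killed by a product $q_w$ of factors $h_\beta+k$ with $\beta\in w\Phi^+$ and $k>0$.

Given $\lambda\in\ft^*$, choose $w$ such that $\operatorname{Re}h_\beta(\lambda)\ge0$ for all $\beta\in w\Phi^+$. Then $q_w(\lambda)\ne0$. So the polynomials $q_w$ generate the unit ideal of $S$, and $n=0$.
\end{proof}

\section{Presenting the ring $\cD$}

We first compare $\cA$ and $\cD$ on the big cell. Let $U^-$ be the opposite unipotent subgroup. Let $\Delta_i\in\cE_{\omega_i}$ be the principal minor, that is, the left $U^-$-invariant element with $\Delta_i(1)=1$. Put $\Delta=\prod_i\Delta_i\in\cE_\rho$. Then
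$$X^\circ=\{x\in X\mid\Delta(x)\ne0\}\cong U^-\times T,\qquad\cD(X^\circ)=\cD[\Delta^{-1}].$$
Since $\ad\hat\Delta$ is locally nilpotent on $\cA$, we may form the Ore localization
$$\iota:\cA\longrightarrow\cA^\circ=\cA[\hat\Delta^{-1}].$$
The kernel of $\iota$ consists of the elements killed on the left by a power of $\hat\Delta$.

The vector fields in $L(\n^-)\oplus\ft$ form a Lie algebra which trivializes the tangent bundle of $X^\circ$. So $\cD(X^\circ)$ is the smash product of $\cO(X)[\Delta^{-1}]$ with $U(\n^-\oplus\ft)$. By (D1) and (D3), there is a homomorphism $\jmath:\cD(X^\circ)\to\cA^\circ$ such that
$$
\kappa:=\jmath\circ\pi:\cA\longrightarrow\cA^\circ
$$
agrees with $\iota$ on $\cO(X)$, on $\ft$, and on the $L_y$ with $y\in\n^-$. We will show that $\kappa=\iota$.

Let $f\in\cE_\mu$, and let $\bar\mu$ be the dominant weight in $W\mu$. Take the commutator of both sides of (D2) with $\hat f$. As $L(\Omega)f=c(\bar\mu)f$, we obtain
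\begin{equation}\label{linear}
\sum_a\widehat{L(x_a)f}\;L_{x^a}=\hat f\,\big(t_\mu+(\mu-\bar\mu,\rho)\big)\quad\text{in }\cA .
\end{equation}

\begin{lem}\label{onL}
We have $\kappa(L_y)=\iota(L_y)$ for all $y\in\g$.
\end{lem}

\begin{proof}
Extend $y\mapsto\iota(L_y)-\kappa(L_y)$ to a homomorphism $\cO(X^\circ)\otimes\g\to\cA^\circ$ of left $\cO(X^\circ)$-modules. It kills $\n^-$. By \eqref{linear}, it also kills $\sum_aL(x_a)f\otimes x^a$ for all $f\in\cE_\mu$ with $\mu\in P^+$.

Let $g\in U^-T$ and $f=\phi_{\xi,v_\mu}$. Under the Killing form, the value of $\sum_aL(x_a)f\otimes x^a$ at $gU$ is the functional $y\mapsto-\langle\xi,ygv_\mu\rangle$. As $\xi$ and $\mu$ vary, the common kernel of these functionals is $\Ad(g)\n$. So the values span $\Ad(g)\fb$, which is a complement to $\n^-=\Ad(g)\n^-$. By Nakayama's lemma, the elements known to be killed generate $\cO(X^\circ)\otimes\g$.
\end{proof}

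\begin{lem}\label{cell}
We have $\kappa=\iota$.
\end{lem}

\begin{proof}
Observe first that $\cA^\circ$ has no nonzero torsion element. This follows from Lemma \ref{interp}, applied to a suitable monomial in the $\Delta_i$, since such a monomial is invertible and $\ad$-locally nilpotent in $\cA^\circ$.

We prove by induction on the length of $w$ that $\kappa$ and $\iota$ agree on $\hat\cE_\mu$ for all $\mu\in wP^+$. The case $w=1$ is known. Assume the claim for $w$, and suppose $w\alpha_i>0$. The only chamber weight of $ws_iP^+$ not in $wP^+$ is $\gamma'=ws_i\omega_i$. Put
$$\delta(g)=\iota(\hat g)-\kappa(\hat g)\qquad(g\in\cE_{\gamma'}).$$
We must show that $\delta=0$. In the rest of the proof, we omit $\iota$ from the notation.

Let $f\in\cE_{w\omega_j}$. By (D3) and (D4), the commutator $[\hat f,\hat g]$ is zero if $j\ne i$, and it lies in $\hat\cE_{w(2\omega_i-\alpha_i)}$ if $j=i$. By induction, $\kappa$ and $\iota$ agree on both $\hat f$ and this commutator. Hence $\delta(g)$ commutes with $\hat\cE_\mu$ for all $\mu\in wP^+$. Also, by Lemma \ref{onL},
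$$[L_y,\delta(g)]=\delta(L(y)g),\qquad[t,\delta(g)]=\gamma'(t)\delta(g).$$
Taking the commutator of \eqref{linear} with $\delta(g)$ now gives, for $\mu\in wP^+$ and $f\in\cE_\mu$,
$$
\sum_a\widehat{L(x_a)f}\;\delta(L(x^a)g)=(\mu,\gamma')\,\hat f\,\delta(g).
$$
In other words, the map $f\otimes g\mapsto\hat f\delta(g)$ on $\cE_\mu\otimes\cE_{\gamma'}$ vanishes on the image of $C-(\mu,\gamma')$, where $C=\sum_aL(x_a)\otimes L(x^a)$.

Write $\mu=w\lambda$ with $\lambda\in P^+$. The module $\cE_\mu\otimes\cE_{\gamma'}$ is dual to $V(\lambda)\otimes V(\omega_i)$, whose constituents have highest weights $\lambda+\nu$ with $\nu$ a weight of $V(\omega_i)$. So every eigenvalue of $C-(\mu,\gamma')$ is among the numbers
$$
(\lambda,\nu-s_i\omega_i)+\tfrac12\big(c(\nu)-c(\omega_i)\big).
$$
Each of these is a nonzero function of $\lambda$. This is clear if $\nu\ne s_i\omega_i$, and for $\nu=s_i\omega_i$ the function is the constant $-(\rho,\alpha_i)$. We can therefore choose $\lambda\in P^+$ so that $C-(\mu,\gamma')$ is invertible. Then $\hat\cE_\mu\delta(g)=0$. By Lemma \ref{shift}, $\delta(g)$ is torsion, and so it is zero.
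\end{proof}

\begin{thm}\label{main}
The homomorphism $\pi:\cA\to\cD$ is an isomorphism. That is, the ring of differential operators on $G/U$ is the associative algebra with generators
$$L_y\ \ (y\in\g),\qquad t\ \ (t\in\ft),\qquad\hat f\ \ (f\in\cE_\gamma,\ \gamma\in\Gamma)$$
and defining relations {\rm(D1)--(D6)}.
\end{thm}

\begin{proof}
Let $\cN$ be either $\ker\pi$ or $\cD/\pi(\cA)$. By Lemma \ref{adm}, $\cN$ is an admissible bimodule, and the adjoint action of $\g$ on it is locally finite.

Every element of $\cN$ is killed on the left by a power of $\hat\Delta$. For $\ker\pi$, this holds because $\ker\pi\subset\ker\iota$ by Lemma \ref{cell}. For $\cD/\pi(\cA)$, it holds because $\cD(X^\circ)$ is generated by $\pi(\cA)$ and $\Delta^{-1}$, so that each of its elements has the form $\Delta^{-k}\pi(a)$.

Let $E\subset\cN$ be a finite dimensional $\g$-submodule, and choose $k$ with $\hat\Delta^kE=0$. The set $\{f\in\cE_{k\rho}\mid\hat fE=0\}$ is a nonzero submodule of the simple module $\cE_{k\rho}$, so $\hat\cE_{k\rho}E=0$. By Lemma \ref{shift}, the elements of $E$ are torsion. Proposition \ref{tf} gives $E=0$. Hence $\cN=0$ in both cases.
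\end{proof}

\begin{rem}
(1) Of the relations expressing the centre of $U(\g)$ in terms of $S$, only the quadratic one is imposed. The others are consequences of (D1)--(D6). Also, the proof uses (D6) only to obtain local nilpotency, so the exponents there may be replaced by any larger ones.

(2) Proposition \ref{tf} depends on the shifts $p\mapsto p^\mu$, which disappear in the classical limit. We make no claim about the defining ideal of the commutative ring $\cO(T^*X)$.
\end{rem}

\section{The Weyl group action and the case of $SL_n$}

No Fourier transform has been used so far. We now recover from the presentation the existence of a Weyl group action on $\cD$, which is due to Gelfand and Graev; see \cite{BBP,GR,GKa} for other constructions. Let
$$\dot s_i=\exp(e_{\alpha_i})\exp(-e_{-\alpha_i})\exp(e_{\alpha_i}).$$
These elements satisfy the braid relations, and $\dot s_i^2=\alpha_i^\vee(-1)$. For $f\in\cO(G)$, put $(\dot s_if)(g)=f(g\dot s_i)$.

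\begin{cor}
There is an action of $W$ on $\cD$ by algebra automorphisms in which $s_i$ acts by
$$
F_i(L_y)=L_y,\qquad F_i(h_\beta)=h_{s_i\beta},\qquad F_i(\hat f)=(-1)^{\mu_{\alpha_i}^-}\,\widehat{\dot s_if}\quad(f\in\cE_\mu).
$$
\end{cor}

\begin{proof}
By Theorem \ref{main}, we need to check that the images of the generators satisfy (D1)--(D6). This is clear for (D1) and (D2). It holds for (D3) because the sign is multiplicative on each chamber. For (D6), use Lemma \ref{Serre}(2) and the $W$-invariance of $d(\cdot,\cdot)$. For (D5), note that $N(s_i\gamma)=N(\gamma)+\gamma_{\alpha_i}$, so both sides are sent to $(-1)^{\gamma_{\alpha_i}}\tau_{s_i\gamma}$.

Consider (D4) for a wall pair $(\gamma,\gamma')$ with root $\beta$. If $\beta\ne\alpha_i$, then $(s_i\gamma,s_i\gamma')$ is a wall pair, $\dot s_i(f\diamond g)=\dot s_if\diamond\dot s_ig$, and the signs are multiplicative. If $\beta=\alpha_i$, then $s_i$ interchanges $\gamma$ and $\gamma'$, and $\dot s_i(f\diamond g)=\dot s_ig\diamond\dot s_if$. The signs attached to $\gamma$, $\gamma'$, $\gamma+\gamma'$ are then $1$, $-1$, $1$, which compensates for the reversed order.

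Thus $F_i$ is an endomorphism of $\cD$. On $\hat\cE_\mu$, its square is $(-1)^{|\mu_{\alpha_i}|}(-1)^{\mu_{\alpha_i}}=1$. Finally, the product of the $F_i$ along a reduced word for $w$ introduces on $\hat\cE_\mu$ the sign $\prod(-1)^{\mu_\beta^-}$, taken over the $\beta>0$ with $w\beta<0$. This sign does not depend on the word, so the braid relations hold.
\end{proof}

\begin{exa}
Let $G=SL_n$. The chamber weights correspond to the nonempty proper subsets $I$ of $\{1,\dots,n\}$, and $\cE_I$ is spanned by the minors $\Delta_{K,I}$ with column set $I$. Two subsets are compatible when one contains the other, and (D3) gives the Pl\"ucker relations along each flag of subsets.

The wall pairs are $(J\cup\{a\},J\cup\{b\})$ with $a<b$ outside $J$. If the column $a$ or $b$ is placed last in each minor, then (D4) reads
$$
[\hat\Delta_{K,Ja},\hat\Delta_{K',Jb}]=\big(\Delta_{K,Jb}\Delta_{K',Ja}-\Delta_{K,Ja}\Delta_{K',Jb}\big)^{\wedge}.
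$$
With rows and columns in increasing order, (D5) is a deformed Laplace expansion:
$$
\sum_{|K|=|I|}(-1)^{\sum K+\sum I}\,\hat\Delta_{K^c,I^c}\,\hat\Delta_{K,I}=(-1)^{N(I)}\prod_{a\in I,\ b\notin I}(h_{\epsilon_a-\epsilon_b}+1).
$$
Here $N(I)$ is the number of pairs $a<b$ with $a\notin I$ and $b\in I$. The exponent in (D6) is $1+|I\setminus I'|\cdot|I'\setminus I|$.

For $n=2$, denote the matrix entries by $g_{ab}$. Then $X$ is the punctured plane with coordinates $g_{11},g_{21}$, and
$$\hat g_{22}=\partial/\partial g_{11},\qquad\hat g_{12}=-\partial/\partial g_{21}.$$
In this case (D4) gives the canonical commutation relations, (D5) identifies $\alpha_1^\vee$ with the Euler operator, and $F_1$ is the Fourier transform.
\end{exa}

\end{document}
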